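\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}{\mathbf r}
\newcommand{\bp}{\mathbf p}
\newcommand{\bP}{\mathbf P}
\newcommand{\bw}{\mathbf w}
\newcommand{\bz}{\mathbf z}
\newcommand{\bG}{\mathbf G}
\newcommand{\oW}{\overline W}
\newcommand{\oH}{\overline H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\dd}{\mathrm d}

\begin{document}

\begin{frontmatter}

\title{Averaging through the ionic core: a sharp validity criterion for the Kramers-Henneberger approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the error of the classical Kramers-Henneberger (KH) approximation for trajectories that run through the core of a soft-Coulomb potential. For these trajectories, the available Bogolyubov estimates are exponentially large in the ratio of the quiver radius to the softening parameter $a$. We prove an averaging theorem, with a coordinate in the role of time, which replaces this exponential by a power. For planar motion in a field of amplitude $E_0$ and frequency $\omega$, it gives the validity condition $E_0a^2\gg\ln(E_0^{3/2}/\omega^2)$. We show that this condition is also necessary. When it fails, the KH energy jumps as the electron crosses the polarization axis. We compute the jump, which follows a Cauchy law for the Coulomb potential. We also give an explicit estimate that holds in the wells of the KH potential.
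\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

An electron in a strong linearly polarized laser field moves on two time scales. It quivers at the laser frequency, with an amplitude that can far exceed the size of the atom, while the centre of this oscillation drifts slowly under the attraction of the ion. The Kramers-Henneberger (KH) approximation~\cite{Kramers,Henneberger} keeps only the drift, by averaging the ionic potential over a laser cycle. It underlies the theory of strong-field stabilization~\cite{Gavrila}. The trajectories that matter there are those whose quiver motion carries them through the core, and they are the ones for which averaging is hardest to justify.

Smirnova~\cite{Smirnova} approached this question with Bogolyubov's theorem~\cite{Bogolyubov}. Floriani, Dubois and Chandre~\cite{FDC} proved a sharper, matrix version of the theorem for Hamiltonian flows. It validates the approximation away from the core, but is inconclusive through the core and in the wells of the KH potential. The same authors later studied the wells numerically, by means of periodic orbits~\cite{Scars}. Simulations show that classical stabilization depends strongly on the smoothing of the Coulomb singularity~\cite{Gajda}. Stabilization borders at nonzero angular momentum have been obtained from approximate maps and time-scale arguments~\cite{Jensen,BCS,Shepelyansky}. In particular, Refs.~\cite{BCS,Shepelyansky} view the ion as a charged thread which gives the passing electron a phase-dependent energy kick. Repeated encounters with one ion have also been modelled by sequences of impulses~\cite{Wiesenfeld,Balakin}. These pictures guide Sec.~\ref{sec:jump}. To our knowledge, neither a necessary and sufficient condition for averaging through the core nor the limit law of its error has been established.

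We start, in atomic units and in dimension $d$, from
$$
H_{\rm e}=\frac{|\bp_{\rm e}|^2}{2}-\frac{1}{\sqrt{|\br_{\rm e}|^2+a^2}}+E_0\,\br_{\rm e}\cdot\hat{\mathbf x}\cos\omega t\,.
$$
We move to the KH frame by subtracting the quiver motion $q\,\hat{\mathbf x}\cos\omega t$, where $q=E_0/\omega^2$. We measure lengths in units of $q$ and momenta in units of $q^{-1/2}$, and use the time $s=t/q^{3/2}$. The Hamiltonian becomes
\begin{equation}\label{eq:H}
H=\frac{|\bp|^2}{2}+W(\br,s/\eps)\,,\qquad
W(\br,\phi)=-\frac{1}{\sqrt{|\br+\hat{\mathbf x}\cos\phi|^2+\alpha^2}}\,,
\end{equation}
with the two parameters of Ref.~\cite{FDC},
$$
\eps=\frac{\omega^2}{E_0^{3/2}}\,,\qquad \alpha=\frac aq\,.
$$
The KH Hamiltonian is $\oH=|\bp|^2/2+\oW(\br)$, where $\oW=\langle W\rangle$ is the average over the phase $\phi=\omega t$. In this frame the ion sweeps the segment $\Sigma=\{u\hat{\mathbf x}:|u|\le1\}$. Bogolyubov's time scale is $0\le s\le L$ with $L$ fixed.

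For trajectories that meet $\Sigma$, the bound of Ref.~\cite{FDC} contains the factor $\exp(L\alpha^{-3/2})$. It is therefore small only if $\alpha\gtrsim[\ln(1/\eps)]^{-2/3}$. Our main result is that, in the plane, the true condition is
\begin{equation}\label{eq:criterion}
\alpha\gg\eps\sqrt{\ln(1/\eps)}\,,\qquad\mbox{that is,}\qquad E_0a^2\gg\ln\frac{E_0^{3/2}}{\omega^2}\,.
\end{equation}
The planar case also describes three-dimensional motion with zero angular momentum about the polarization axis.

In Sec.~\ref{sec:cycle}, we replace the instantaneous bounds of Bogolyubov's theorem by bounds integrated over a cycle, and obtain an estimate valid in the KH wells. In Sec.~\ref{sec:across}, we prove an averaging theorem across the core and apply it in one and two dimensions. In Sec.~\ref{sec:jump}, we compute the error when condition~\eqref{eq:criterion} fails.

\section{Averaging with cycle-integrated bounds}
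\label{sec:cycle}

\subsection{Statement of the estimate}

In this subsection $W(\br,\phi)$ is any $C^2$ potential that is $2\pi$-periodic in $\phi$. We compare the two systems
$$
\mbox{I}:\ \dot\br=\bp\,,\quad\dot\bp=-\nabla W(\br,s/\eps)\,;\qquad
\mbox{II}:\ \dot{\overline\br}=\overline\bp\,,\quad\dot{\overline\bp}=-\nabla\oW(\overline\br)\,.
$$
Dots denote derivatives in $s$, and $|\cdot|$ is the Euclidean norm or the associated operator norm. We use the standard change of variables of first-order averaging~\cite{SVM},
$$
S(\br,\phi)=\int_0^\phi\left[W(\br,\phi')-\oW(\br)\right]\dd\phi'\,,\qquad \bP=\bp+\eps\nabla S\,,\qquad \cE=\oH(\br,\bP)\,.
$$
Note that $\bP=\bp$ at $s=0$. Along system I, differentiation gives
\begin{equation}\label{eq:P}
\begin{gathered}
\dot\br=\bP-\eps\nabla S\,,\qquad \dot\bP=-\nabla\oW+\eps\,(\nabla^2S)\,\bp\,,\\
\dot\cE=\eps\left[\bP\cdot(\nabla^2S)\,\bp-\nabla\oW\cdot\nabla S\right].
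\end{gathered}
\end{equation}
The instantaneous force no longer appears in these equations.

\begin{proposition}\label{prop}
Suppose that, for $s_0\le s\le s_1$, we have $|\overline\bp|\le B_p$, and that
$$
|\nabla^2\oW|\le\Omega^2\,,\qquad|\nabla S|\le m_1\,,\qquad|\nabla^2S|\le m_2
$$
on the segment joining $\br(s)$ to $\overline\br(s)$, with $\Omega>0$. Set $\Gamma=\Omega+\eps m_2$, $M=m_1+m_2B_p/\Gamma$ and $D=\Omega|\br-\overline\br|+|\bP-\overline\bp|$. Then
\begin{equation}\label{eq:prop}
\Omega|\br-\overline\br|+|\bp-\overline\bp|\le D(s)+\eps M\le\left[D(s_0)+\eps M\right]{\rm e}^{\Gamma(s-s_0)}\,.
\end{equation}
\end{proposition}

{\it Proof:} The first inequality follows from $|\bp-\bP|\le\eps m_1$. By Eq.~\eqref{eq:P}, for almost every $s$,
$$
\dot D\le\Omega D+\eps\Omega m_1+\eps m_2(B_p+D+\eps m_1)=\Gamma(D+\eps M)\,,
$$
which integrates to the second.

\subsection{Application to a soft-Coulomb potential}

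The potential~\eqref{eq:H} satisfies $|\nabla W|\le|W|^2$ and $|\nabla^2W|\le2|W|^3$. It is even in $\phi$, so $S$ is odd and periodic. For $0\le\phi\le\pi$ we have $S=\int_0^\pi({\bf 1}_{\phi'<\phi}-\phi/\pi)\,W\,\dd\phi'$. Hence
\begin{equation}\label{eq:avg}
|\nabla^j\oW|\le j\,\langle|W|^{j+1}\rangle\,,\qquad|\nabla^jS|\le\pi j\,\langle|W|^{j+1}\rangle\,,\qquad j=1,2\,.
\end{equation}
Let $x=\br\cdot\hat{\mathbf x}$. For $u\le1$, the fraction of phases with $|x+\cos\phi|\le u$ is at most $\pi^{-1}\arccos(1-2u)\le\sqrt u$. It follows that, everywhere and in any dimension,
\begin{equation}\label{eq:global}
\langle|W|^k\rangle\le\int_0^\infty\frac{\dd u}{(u^4+\alpha^2)^{k/2}}=c_k\,\alpha^{1/2-k}\,,
\end{equation}
where $c_k=\frac14{\rm B}(\frac14,\frac k2-\frac14)$ and ${\rm B}$ is the Beta function. Thus $c_1<1.86$, $c_2<1.12$ and $c_3<0.93$. For an averaged trajectory with $\oH\le0$, we can take
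$$
\Omega=\sqrt2\,\alpha^{-5/4}\,,\quad m_1=4\alpha^{-3/2}\,,\quad m_2=6\alpha^{-5/2}\,,\quad B_p=2\alpha^{-1/4}\,.
$$
Then $M\le13\alpha^{-3/2}$, and Proposition~\ref{prop} gives the following.

\begin{corollary}\label{cor:well}
Let $\delta=\eps\alpha^{-5/4}=(E_0\omega^2a^5)^{-1/4}$. In any dimension, for every common initial condition with $\oH\le0$ and all $t\ge0$,
\begin{equation}\label{eq:well}
\sqrt2\,\frac{|\br-\overline\br|}{\alpha}+\alpha^{1/4}|\bp-\overline\bp|\le13\,\delta\,{\rm e}^{(\sqrt2+6\delta)\,\delta\,\omega t}\,.
\end{equation}
\end{corollary}

\subsection{Discussion}

{\em Does the approximation hold in the KH wells?} In one dimension the wells have a width of order $\alpha$ and a depth of order $\alpha^{-1/2}$. The left-hand side of Eq.~\eqref{eq:well} is therefore the error relative to the size of a well. It is $O(\delta)$ during $1/\delta$ laser cycles. At fixed $a$ and $\omega$ it decreases as $E_0^{-1/4}$, whereas the momentum bound of Ref.~\cite{FDC}, in the same units, grows at least as $E_0^{1/4}$. So the approximation does hold in the wells at high enough intensity.

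On the longer interval $s\le L$, however, Eq.~\eqref{eq:well} still contains a factor of at least $\exp(L\alpha^{-5/4})$. This factor comes from the largest curvature of $\oW$, which a trajectory crossing $\Sigma$ feels only briefly. We now remove it for such trajectories.

\section{Averaging across the ionic core}
\label{sec:across}

\subsection{Statement of the theorem}

Let $W$ again be a general potential. Write $\br=(x,y)$ with $x\in\mathbb R^{d-1}$ and $y\in\mathbb R$. We use $y$ as the evolution parameter, as in the isoenergetic reduction~\cite{Arnold}. For $d=1$, the variables $x$ and $P_x$ are absent. The state is
$$
\bw=(x,P_x,\cE,s)\,,\qquad\|\bw\|=|x|+|P_x|+|\cE|+|s|\,.
$$
When $P_y>0$, it equals $\Pi=(2\cE-2\oW-|P_x|^2)^{1/2}$. System II, for which we set $\bP=\overline\bp$, takes the form
\begin{equation}\label{eq:G}
\frac{\dd\overline\bw}{\dd y}=\bG(y,\overline\bw)\,,\qquad\bG=\frac{\mathbf n}{\Pi}\,,\qquad\mathbf n=(P_x,-\partial_x\oW,0,1)\,.
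\end{equation}

Let $\cD$ be a convex set of values of $(x,P_x,\cE)$. We assume that, on $\cD$, for $y_-\le y\le y_+$ and all $\phi$,
\begin{itemize}
\item[(a)] $\Pi^2\ge v^2$ and $\Pi^2+|P_x|^2\le B_p^2$;
\item[(b)] $1+|P_x|+|\partial_x\oW|\le B_x$ and $\max(1,|\partial_x^2\oW|)\le\lambda$;
\item[(c)] $|\nabla\oW|\le g$, $|\nabla S|\le m_1$, $|\nabla^2S|\le m_2$ and $\eps m_1\le v/2$.
\end{itemize}
The bounds $v,B_p,B_x,\lambda,g,m_1,m_2$ are now positive continuous functions of $y$. We define
$$
K=\frac\lambda v+\frac{B_x^2}{v^3}\,,\qquad
R=\frac2v\left[m_1\left(1+g+\frac{B_x}{v}\right)+\frac32\,m_2B_p(1+B_p)\right].
$$

\begin{theorem}\label{th:general}
Consider solutions of systems I and II that pass through $y=y_-$ with $P_y>0$. Under Hypotheses (a)--(c), as long as both remain in $\cD$, the coordinate $y$ increases along them and
\begin{equation}\label{eq:general}
\|\bw(y)-\overline\bw(y)\|\le\exp\left(\int_{y_-}^yK\right)\left[\|\bw(y_-)-\overline\bw(y_-)\|+\eps\int_{y_-}^yR\right].
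\end{equation}
\end{theorem}

{\it Proof:} By (a), $P_y$ cannot vanish, so $P_y=\Pi$. By (c), $\dot y=p_y\ge v/2$ and $|\bp|\le3B_p/2$. Equation~\eqref{eq:P} gives $\dd\bw/\dd y=(\mathbf n+\eps\,\mathbf e)/p_y$, where
$$
\mathbf e=\left(-\partial_xS\,,\ [(\nabla^2S)\,\bp]_x\,,\ \bP\cdot(\nabla^2S)\,\bp-\nabla\oW\cdot\nabla S\,,\ 0\right).
$$
We have $\|\mathbf n\|\le B_x$ and $\|\mathbf e\|\le m_1(1+g)+\frac32m_2B_p(1+B_p)$. Also $|p_y^{-1}-\Pi^{-1}|\le2\eps m_1/v^2$. Therefore
$$
\left\|\frac{\dd\bw}{\dd y}-\bG(y,\bw)\right\|\le\eps R\,.
$$
At fixed $y$, the vector $\mathbf n$ is $\lambda$-Lipschitz in $\bw$. From $\Pi\,\dd\Pi=\dd\cE-\partial_x\oW\cdot\dd x-P_x\cdot\dd P_x$, the function $1/\Pi$ is $B_x/v^3$-Lipschitz. Hence $\bG$ is $K$-Lipschitz, and Gr\"onwall's lemma yields Eq.~\eqref{eq:general}.

\medskip
\noindent{\em Remark:} Trajectory-dependent error bounds for averaging were developed in another setting in Ref.~\cite{Morosi}. The point of Theorem~\ref{th:general} is that its exponent contains no derivative of the potential with respect to $y$. These are the derivatives that blow up on $\Sigma$.

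\subsection{Application to a soft-Coulomb potential in one and two dimensions}

We return to the potential~\eqref{eq:H}. For $d=2$, the coordinate $x$ is along the polarization axis. We set
$$
\rho=\sqrt{y^2+\alpha^2}\,,\qquad\sigma(x)=\frac1{\pi\sqrt{1-x^2}}\,,
$$
and fix $0<\eta\le1$.

\begin{lemma}\label{lem}
For $d=2$, $|x|\le1-\eta/2$ and $0<\rho\le1/2$, with $C$ depending only on $\eta$,
\begin{gather*}
|\oW+2\sigma(x)\ln(1/\rho)|\le C\,,\qquad|\partial_x\oW|+|\partial_x^2\oW|\le C\ln(1/\rho)\,,\\
|\nabla\oW|+|\nabla S|\le C/\rho\,,\qquad|\nabla^2S|\le C/\rho^2\,.
\end{gather*}
\end{lemma}

{\it Proof:} With $k(u)=(u^2+\rho^2)^{-1/2}$, we have $\langle|W|^j\rangle=\int_{-1}^1\sigma(u)\,k(x-u)^j\,\dd u$. Choose a smooth function $0\le\sigma_1\le\sigma$, compactly supported in $(-1,1)$ and equal to $\sigma$ for $|u|\le1-\eta/4$. On the support of $\sigma-\sigma_1$ we have $|x-u|\ge\eta/4$. This part therefore contributes $O(1)$ to the integrals and to their $x$-derivatives. Since $|u|k(u)\le1$, for $j=0,1,2$,
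$$
\partial_x^j\!\int\sigma_1(x-u)\,k(u)\,\dd u=\sigma^{(j)}(x)\int_{-2}^2k\,\dd u+O(1)=2\sigma^{(j)}(x)\ln(1/\rho)+O(1)\,.
$$
This proves the first line. The second follows from Eq.~\eqref{eq:avg} and from $\int_{\mathbb R}k^{j+1}\dd u\le\pi\rho^{-j}$ for $j=1,2$.

\medskip
We call an averaged trajectory {\em $\eta$-regular} on a time interval if it starts at distance at least $\eta$ from $\Sigma$ and has $|\oH|\le1/\eta$. For $d=2$, we also require $|\overline p_x|\le1/\eta$ and $|\overline\br\pm\hat{\mathbf x}|\ge\eta$ throughout the interval. A regular trajectory may cross $\Sigma$ repeatedly.

\begin{theorem}\label{th:valid}
Let $0<\alpha\le1/2$, and set
$$
\kappa=\eps\alpha^{-3}\quad(d=1)\,,\qquad\kappa=\frac\eps\alpha\sqrt{\ln(1/\alpha)}=\sqrt{\frac{\ln(q/a)}{E_0a^2}}\quad(d=2)\,.
$$
There are constants $c,C>0$, depending only on $\eta$ and $L$, with the following property. If $\kappa\le c$ and the averaged trajectory is $\eta$-regular on $[0,L]$, then the true trajectory with the same initial condition satisfies
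\begin{equation}\label{eq:valid}
|\br(s)-\overline\br(s)|+|\bp(s)-\overline\bp(s)|\le C\kappa
\end{equation}
at every time $s\le L$ at which $\overline\br(s)$ is at distance at least $\eta$ from $\Sigma$.
\end{theorem}

{\it Proof:} We use Theorem~\ref{th:general} in a layer around $\Sigma$, of half-width $y_0$ depending only on $\eta$, and Proposition~\ref{prop} outside it. Note that $\eps\le C\kappa$. If $\alpha\ge y_0$, the derivatives of $W$ are bounded in terms of $y_0$, and Proposition~\ref{prop} alone gives the result. We therefore assume $\alpha\le y_0$.

{\em The layer for $d=2$.} Take
$$
\cD=\{\,|x|\le1-\eta/2\,,\ |P_x|\le2/\eta\,,\ |\cE|\le2/\eta\,\}\,.
$$
On $\cD$, Lemma~\ref{lem} gives $\Pi^2=4\sigma(x)\ln(1/\rho)+O(1)$, and $4\sigma\ge4/\pi>1$. We can thus choose $y_0\le\eta/4$ such that, for $|y|\le2y_0$, the bounds in (a)--(c) hold with
$$
v=\sqrt{\ln(1/\rho)}\ge1\,,\quad B_p=Cv\,,\quad B_x=\lambda=Cv^2\,,\quad g=m_1=\frac C\rho\,,\quad m_2=\frac C{\rho^2}\,.
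$$
The condition $\eps m_1\le v/2$ holds when $\kappa$ is small. We obtain
\begin{equation}\label{eq:KR}
\|\bG\|+K\le C\sqrt{\ln(1/|y|)}\,,\qquad R\le C\,\frac{\sqrt{\ln(1/\rho)}}{\rho^2}\,.
\end{equation}
Across the layer, therefore, $\int K\le C$ and $\eps\int R\le C\kappa$.

A regular trajectory within distance $y_0$ of $\Sigma$ has $|x|\le1-3\eta/4$, because it avoids the end points. It is then at distance at least $\eta/4$ from the boundary of $\cD$. So each visit to the layer is a monotone crossing from $y=\mp y_0$ to $y=\pm y_0$. The two directions are equivalent by reflection.

{\em The layer for $d=1$.} Here the evolution parameter is the position $x$, the layer is $|x|\le1+y_0$, and $\cD=\{|\cE|\le2/\eta\}$. Since $\sigma\ge1/\pi$, for $|x|\le1+2y_0$ we have
$$
-\oW\ge\frac1\pi\int_0^1\frac{\dd u}{u+3y_0}\ge\frac1\pi\ln\frac1{3y_0}\,.
$$
For small $y_0<\eta$ this gives $\Pi\ge1$, and each visit is again a monotone crossing. We take $v=B_x=\lambda=1$, and the other bounds from Eqs.~\eqref{eq:avg}--\eqref{eq:global}. Then $K=2$ and $R\le C\alpha^{-3}$, so again $\int K\le C$ and $\eps\int R\le C\kappa$.

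{\em Joining the pieces.} At distance at least $y_0/2$ from $\Sigma$, the derivatives of $W$ and the momentum $\overline\bp$ are bounded uniformly in $\alpha$. This has three consequences.

First, each crossing takes a time bounded below, so there are boundedly many crossings. Second, between crossings, Proposition~\ref{prop} multiplies the discrepancy by at most $C$ and adds at most $C\eps$. Third, near the edges of the layer, both flows have bounded velocity in the variables $(\br,\bP)$ and a transverse speed of at least $1/2$, and the change from $P_y$ to $\cE$ is uniformly bi-Lipschitz. A small discrepancy at equal times thus gives a discrepancy at most $C$ times larger at equal $y$, and conversely.

By Theorem~\ref{th:general}, each crossing multiplies the discrepancy by at most $C$ and adds at most $C\kappa$. The total is $O(\kappa)$. For $c$ small, this prevents the true trajectory from leaving the domains in which the estimates were applied, and Eq.~\eqref{eq:valid} follows.

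\subsection{Discussion}

The factor $\exp(L\alpha^{-3/2})$ has been replaced by a power of $1/\alpha$, both in the plane and in the one-dimensional model of Ref.~\cite{FDC}. We do not claim that the exponent $3$ is optimal for $d=1$.

For $d=2$, the parameter $\kappa$ has a simple meaning. The electron crosses $\Sigma$ at a speed of order $\sqrt{\ln(1/\alpha)}$, so $\kappa$ compares its transverse displacement in one laser cycle with the width of the core. A comparison of this kind, with the impact parameter in place of $\alpha$, is behind the stabilization border of Ref.~\cite{BCS}. We now show that the averaging really breaks down when $\kappa$ is not small.

\section{Breakdown of the averaging in the plane}
\label{sec:jump}

\subsection{Statement of the theorem}

In this section $d=2$, the Coulomb case $\alpha=0$ is allowed, and $\Lambda=\ln(1/\eps)$. Let $\cU$ be a bounded open set of initial conditions $\bz_0$ with the following property. The averaged trajectory for $\alpha=0$ first reaches $\Sigma$ at a time $s_*\le L$, at a point $(x_*,0)$, coming from $y<0$, and it is $\eta$-regular on $[0,s_*)$. An example is a small neighbourhood of $\br=(0,-1)$, $\bp=\mathbf 0$. We consider the limit
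\begin{equation}\label{eq:limit}
\eps\to0\,,\qquad\frac{\alpha}{\eps\sqrt\Lambda}\to A\in[0,\infty)\,,
\end{equation}
and define
\begin{equation}\label{eq:J}
b=\frac{A}{2\sqrt{\sigma(x_*)}}\,,\qquad
J(x,\vartheta,b)=-\frac2{\sqrt{1-x^2}}\;{\rm Re}\,\frac{\sin(\vartheta+{\rm i}b)}{x+\cos(\vartheta+{\rm i}b)}\,.
\end{equation}

\begin{theorem}\label{th:jump}
In the limit~\eqref{eq:limit}, there are phases $\vartheta_\eps(\bz_0)\in\mathbb R/2\pi\mathbb Z$ with the following properties.
\begin{itemize}
\item[(i)] For every $\gamma>0$ there is $\mu>0$ such that the following holds for small $\eps$. If $\vartheta_\eps$ is at distance at least $\gamma$ from the zeros of $x_*+\cos\vartheta$, the true trajectory crosses $\Sigma$ and goes on to $y=\mu$. There,
\begin{equation}\label{eq:jump}
\oH(\br,\bp)-\oH(\bz_0)=J(x_*,\vartheta_\eps,b)+o(1)\,,
\end{equation}
uniformly in such $\bz_0\in\cU$.
\item[(ii)] If $\bz_0$ is drawn from any probability density on $\cU$, then $(\bz_0,\vartheta_\eps)$ converges in law to $(\bz_0,\Theta)$, where $\Theta$ is uniform and independent of $\bz_0$.
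\end{itemize}
\end{theorem}

{\it Proof:} We use Theorem~\ref{th:general} for $|y|\ge y_1$, where $y_1=\eps\Lambda$, and sum the individual collisions for $|y|\le y_1$. In Steps 2 to 4, constants may depend on $\gamma$.

{\em Step 1: approach.} For $\alpha=0$, the bounds~\eqref{eq:KR} on $\bG$ and $K$ are integrable at $y=0$. So $\overline\bw(y)$ has a limit
$$
\Psi_0(\bz_0)=(x_*,p_{x*},\cE_*,s_*)
$$
at $y=0$, continuous in $\bz_0$. As $\alpha\to0$, the averaged flow converges uniformly to the one for $\alpha=0$. Outside the layer this is because the forces differ by $O(\alpha^2)$. Inside it, this follows from Gr\"onwall's lemma, since $\int\sup_{\cD}\|\bG_\alpha-\bG_0\|\,\dd y\to0$ by dominated convergence.

We now apply Proposition~\ref{prop} up to $y=-y_0$ and Theorem~\ref{th:general} on $[-y_0,-y_1]$. On the latter interval, $\eps m_1\le C/\Lambda$ and
\begin{equation}\label{eq:outer}
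\eps\int R\le C\eps\sqrt\Lambda/y_1=C\Lambda^{-1/2}\,.
\end{equation}
Hence the true trajectory reaches $y=-y_1$ in a state
$$
\Psi_\eps(\bz_0)=(x^-,P_x^-,\cE^-,s^-)\,,
$$
where $\Psi_\eps\to\Psi_0$ uniformly on $\cU$ and $\cE^-=\oH(\bz_0)+o(1)$.

Let $\bP^-=(P_x^-,v_0)$ be the value of $\bP$ there. Since $\rho=y_1(1+o(1))$, Lemma~\ref{lem} gives $v_0=2\sqrt{\sigma(x_*)\Lambda}\,(1+o(1))$. We define
$$
T=\frac\Lambda{v_0}\,,\qquad\vartheta_\eps=\frac{s^-}\eps+T\,,\qquad b_\eps=\frac\alpha{\eps v_0}\,,\qquad\tau=\phi-\vartheta_\eps\,.
$$
Both $T$ and $v_0$ are of order $\Lambda^{1/2}$, and $b_\eps\to b$. The inner region is entered at $\tau=-T$, where $y=-\eps v_0T$ and $|\bp-\bP^-|\le C/\Lambda$.

{\em Step 2: the collisions.} We follow the trajectory for $-T\le\tau\le T+1$, as long as
\begin{equation}\label{eq:boot}
|\bp-\bP^-|\le\Lambda^{-1/4}\,.
\end{equation}
During this time,
\begin{equation}\label{eq:line}
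x=x^-+O(\eps\Lambda^{1/2})\,,\qquad y=\eps v_0\left[\tau+O(\Lambda^{-1/4})\right].
\end{equation}
Let $\phi_*=\arccos(-x^-)$. The zeros $\tau_k$ of $x^-+\cos(\vartheta_\eps+\tau)$ form the two progressions $\pm\phi_*-\vartheta_\eps+2\pi\mathbb Z$. They are uniformly separated, and $|\tau_k|\ge\gamma/2$ for small $\eps$. Set $\psi=x+\cos\phi$ and $I_k=[\tau_k-1/\Lambda,\tau_k+1/\Lambda]$.

Outside the windows $I_k$ we have $|\psi|\ge c/\Lambda$, and so $|\nabla W|\le C\Lambda^2$. Since $\dd\bp/\dd\tau=-\eps\nabla W$, these times change $\bp$ by $O(\eps\Lambda^{5/2})$ in total.

Inside $I_k$, with $Y_k=\eps v_0\tau_k$,
$$
y=Y_k\left[1+O(\Lambda^{-1/4})\right],\qquad\left|\frac{\dd\psi}{\dd\tau}\right|=|\eps p_x-\sin\phi|=\frac{1+O(\Lambda^{-1})}{\pi\sigma(x^-)}\,.
$$
We can therefore integrate with respect to $\psi$. Over any part of $I_k$,
\begin{equation}\label{eq:kickbound}
\eps\int|\nabla W|\,\dd\tau\le C\eps\int_{\mathbb R}\frac{\dd\psi}{\psi^2+Y_k^2}\le\frac C{v_0|\tau_k|}\,.
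\end{equation}
Since $\sum_{|\tau_k|\le T+2}|\tau_k|^{-1}\le C\ln\Lambda$, we obtain
\begin{equation}\label{eq:dp}
|\bp-\bP^-|\le C\Lambda^{-1/2}\ln\Lambda\,.
\end{equation}
This is stronger than Eq.~\eqref{eq:boot}, which therefore holds on the whole interval. In particular, the trajectory avoids the singularity when $\alpha=0$. It reaches $y=y_1$ at $\tau=T+O(\Lambda^{-1/4})$, in a state that we label with a superscript $+$.

Over a complete window, $\psi$ covers an interval containing $[-c/\Lambda,c/\Lambda]$, whose length is much larger than $(Y_k^2+\alpha^2)^{1/2}=O(\eps\Lambda)$. The integrand $\partial_yW=y\,(\psi^2+y^2+\alpha^2)^{-3/2}$ has constant sign there. Hence, up to a relative error $O(\Lambda^{-1/4})$,
\begin{equation}\label{eq:kick}
\eps\int_{I_k}\partial_yW\,\dd\tau\simeq\eps\pi\sigma(x^-)\int_{\mathbb R}\frac{Y_k\,\dd\psi}{(\psi^2+Y_k^2+\alpha^2)^{3/2}}=\frac{2\pi\sigma(x^-)}{v_0}\,\frac{\tau_k}{\tau_k^2+b_\eps^2}\,.
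\end{equation}
The boundedly many windows near $\tau=\pm T$ contribute $O(1/\Lambda)$, by Eq.~\eqref{eq:kickbound}. The difference $\bP-\bp$ at both ends is also $O(1/\Lambda)$. Summing Eq.~\eqref{eq:kick}, we find
\begin{equation}\label{eq:sum}
v_0(P_y^+-v_0)=-2\pi\sigma(x^-)\sum_{|\tau_k|\le T}\frac{\tau_k}{\tau_k^2+b_\eps^2}+O(\Lambda^{-1/4}\ln\Lambda)\,.
\end{equation}

{\em Step 3: the energy jump.} The potential $\oW$ is even in $y$. By Lemma~\ref{lem} and Eq.~\eqref{eq:line}, its values at entry and exit differ by $O(\eps\Lambda^{3/2})$. Together with Eq.~\eqref{eq:dp}, this gives
$$
\cE^+-\cE^-=v_0(P_y^+-v_0)+o(1)\,.
$$
To evaluate the sum in Eq.~\eqref{eq:sum}, we use the symmetric expansion $\sum_n(\zeta+2\pi n)^{-1}=\frac12\cot(\zeta/2)$ and the identity
\begin{equation}\label{eq:F}
F(\zeta):=\frac{\sin\zeta}{\cos\zeta-\cos\phi_*}=-\frac12\sum_\pm\cot\frac{\zeta\pm\phi_*}2\,.
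\end{equation}
The sum equals ${\rm Re}\,F(\vartheta_\eps+{\rm i}b_\eps)+O(1/T)$. The function $J$ is uniformly continuous away from its poles, so
$$
\cE^+-\cE^-=J(x_*,\vartheta_\eps,b)+o(1)\,.
$$

{\em Step 4: exit.} The energy $\cE^+$ is bounded in terms of $\gamma$, and $(x^+,P_x^+)=(x_*,p_{x*})+o(1)$. We enlarge the range of $\cE$ in $\cD$ accordingly. We then choose $\mu$ so small that the estimates~\eqref{eq:KR} hold on $[y_1,\mu]$ and that the averaged solution issued from $\bw^+$ stays well inside $\cD$. The latter is possible because $\|\bG\|$ is integrable. By Theorem~\ref{th:general} and Eq.~\eqref{eq:outer}, $\cE$ changes by $O(\Lambda^{-1/2})$ on $[y_1,\mu]$. At $y=\mu$ we have $\oH(\br,\bp)=\cE+O(\eps)$. This proves (i).

{\em Step 5: distribution of the phase.} As in the theory of separatrix crossings~\cite{Neishtadt}, the probabilities come from the conservation of phase-space volume. The map $\Psi_\eps$ is smooth by transversality, and injective by uniqueness of solutions. Liouville's theorem, applied to the flux through $y=-y_1$, gives
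$$
\dd\bz_0=p_y\,\dd x\,\dd p_x\,\dd p_y\,\dd s=\frac{p_y}{P_y}\,\dd x\,\dd P_x\,\dd\cE\,\dd s\,.
$$
So the modulus of the Jacobian of $\Psi_\eps$ tends to $1$ uniformly.

For the averaged flow with $\alpha=0$, the same computation shows that $\bz_0\mapsto\overline\bw(-y')$ is injective and preserves volume, for each small $y'>0$. The map $\overline\bw(-y')\mapsto\overline\bw(0)$ is bi-Lipschitz with constants $\exp(\pm\int_{-y'}^0K)$, which tend to $1$ as $y'\to0$. Hence $\Psi_0$ is injective and preserves volume.

Let $f$ be a bounded measurable function on $\cU$. Let $f_\eps$ and $f_0$ be the densities of the images of $f\,\dd\bz_0$ under $\Psi_\eps$ and $\Psi_0$. They are supported in a fixed bounded set. The statements on volume give $\|f_\eps\|_{L^2}\to\|f\|_{L^2}=\|f_0\|_{L^2}$, and the uniform convergence $\Psi_\eps\to\Psi_0$ gives $f_\eps\to f_0$ weakly. Therefore $f_\eps\to f_0$ in $L^2$, and hence in $L^1$.

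The quantity $T$ depends on $(x^-,P_x^-,\cE^-)$ but not on $s^-$. For every integer $n\ne0$, it follows that
$$
\left|\int f\,{\rm e}^{{\rm i}n\vartheta_\eps}\,\dd\bz_0\right|\le\int\left|\int f_0\,{\rm e}^{{\rm i}ns/\eps}\,\dd s\right|\dd x\,\dd P_x\,\dd\cE+o(1)\,.
$$
This tends to zero by the Riemann-Lebesgue lemma and dominated convergence. The conclusion extends to all $f\in L^1(\cU)$ by density, which proves (ii).

\subsection{Application: validity criterion and law of the jump}

\begin{corollary}\label{cor:sharp}
Let $\eps\to0$ and $\alpha\to0$, with initial conditions in $\cU$.
\begin{itemize}
\item[(i)] If $\alpha/(\eps\sqrt\Lambda)\to\infty$, there is $\mu>0$ such that the distance between the two trajectories, when the averaged one reaches $y=\mu$ after the crossing, tends to zero uniformly on $\cU$.
\item[(ii)] In the limit~\eqref{eq:limit}, for every $\theta<1$ there is $c>0$ such that the following holds for small $\eps$. For a fraction at least $\theta$ of $\cU$, the true trajectory reaches, after the crossing, a phase-space distance at least $c$ from the entire averaged trajectory.
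\item[(iii)] If $A=0$, the limiting jump $J(x_*,\Theta,0)$, given $\bz_0$, has the Cauchy density
\begin{equation}\label{eq:cauchy}
\frac1\pi\,\frac{h}{J^2+h^2}\,,\qquad h=\frac2{\sqrt{1-x_*^2}}\,.
\end{equation}
\end{itemize}
\end{corollary}

{\it Proof:} (i) The convergence of the averaged flows in Step 1 uses only $\alpha\to0$. With the integrability of $\|\bG\|$, it shows that the averaged trajectories remain regular, with a smaller $\eta$, up to some $y=\mu$. Since $\kappa\le\eps\sqrt\Lambda/\alpha\to0$, Theorem~\ref{th:valid} applies.

(ii) Expanding the cotangents in Eq.~\eqref{eq:F}, with $\cos\phi_*=-x_*$, gives for $b>0$
\begin{equation}\label{eq:fourier}
J=4\pi\sigma(x_*)\sum_{n\ge1}{\rm e}^{-nb}\cos(n\phi_*)\sin(n\vartheta)\,.
\end{equation}
The numbers $\cos\phi_*$ and $\cos2\phi_*$ cannot both vanish. So $J$ is a nonzero analytic function of $\vartheta$, and has finitely many zeros. For $b=0$ the same is clear from Eq.~\eqref{eq:J}.

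By Theorem~\ref{th:jump}, for suitable $\gamma$ and $c_1>0$, the change of $\oH$ at $y=\mu$ exceeds $c_1$ in modulus on a fraction at least $\theta$ of $\cU$. The gradient of $\oH$ is uniformly bounded in a fixed neighbourhood of that phase point, and $\oH$ is constant on the averaged trajectory. The claim follows.

(iii) We use the classical argument for maps of Boole's type~\cite{Boole}. By Eq.~\eqref{eq:F}, the function $F$ is $2\pi$-periodic, maps the upper half-plane into itself, and tends to ${\rm i}$ as ${\rm Im}\,\zeta\to\infty$. For $\xi>0$, ${\rm e}^{{\rm i}\xi F}$ is thus a bounded holomorphic function of ${\rm e}^{{\rm i}\zeta}$ in the unit disk. Its mean on the circle equals its value ${\rm e}^{-\xi}$ at the centre. This is the characteristic function of the standard Cauchy law, and $J=-hF(\Theta)$.

\subsection{Discussion}

{\em When is the KH approximation valid through the core?} In the plane, for trajectories crossing the interior of $\Sigma$, Corollary~\ref{cor:sharp} shows that condition~\eqref{eq:criterion} is necessary and sufficient, including its logarithm. Equation~\eqref{eq:fourier} describes the transition. At fixed $\omega$ and $a>0$, the condition is met as $E_0\to\infty$, and the error is $O(\sqrt{\ln E_0/E_0})$. The bound of Ref.~\cite{FDC} diverges in that limit.

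{\em Is a small $\eps$ enough?} It is not. If $\omega\to0$ at fixed $E_0$ and $a$, then $\eps\to0$ but $A=0$, and the jump follows the Cauchy law whatever the softening. For the Coulomb potential, $A=0$ however the limit $\eps\to0$ is taken. In atomic units, the width of the law is $2/\sqrt{q^2-x_*^2}$, comparable to the binding energy of the orbit. An electron of KH energy $E_{\rm KH}<0$ then leaves its first crossing with positive KH energy with limiting probability
$$
\frac1\pi\arctan\frac2{|E_{\rm KH}|\sqrt{q^2-x_*^2}}\,.
$$
This is about $0.37$ for electrons released nearly at rest in the KH frame, one quiver radius above the middle of $\Sigma$. The formula is consistent with the contrast between smoothed and Coulomb potentials reported in Ref.~\cite{Gajda}.

These results have limits. The constants in Theorem~\ref{th:valid} are uniform in $\alpha$, but we have not evaluated them, and the errors in Theorem~\ref{th:jump} decay only as powers of $\ln(1/\eps)$. For the parameters of Ref.~\cite{FDC} ($5\times10^{15}$ W cm$^{-2}$, $\omega=0.0584$, $a=1$), we have $\delta\simeq5.3$ and, in the plane, $\kappa\simeq3.5$, so neither validity condition is met. Theorem~\ref{th:jump} concerns the first crossing only. The joint law of successive jumps, planar passages through the ends of $\Sigma$ on Bogolyubov's time scale, and three-dimensional motion with small nonzero angular momentum are not treated here.

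\end{document}
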